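# Nearly Group-Separable Elections in Subexponential Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how many swaps of adjacent candidates are needed to make an election group-separable. Faliszewski et al. (2026) decide whether $d$ swaps suffice in $O^*(6^d)$ time, as a case of their theorem on domains with finitely many forbidden subelections. We improve this to $O^*(2^{O(\sqrt{d/n})})$, where $n$ is the number of voters. The same bound holds for the caterpillar and balanced variants, and it is optimal for all three domains under the Exponential Time Hypothesis. Along the way, we show that the group-separable problem is NP-complete, which was open, even for four voters. We also speed up the algorithms for single-peaked and single-crossing elections. Under the same hypothesis, the general theorem has no subexponential version.

## 1 Introduction

In an ordinal election, each of $n$ voters ranks the same $m$ candidates. We ask whether $d$ swaps of adjacent candidates suffice to make such an election group-separable (GS), caterpillar group-separable (GS/cat), or balanced group-separable (GS/bal). Group-separability is due to Inada (1964), and its description by trees to Karpov (2019). The swap question was first studied for single-peaked elections (Erdélyi, Lackner, and Pfandler 2017) and single-crossing ones (Lakhani, Peters, and Elkind 2019). Elkind, Lackner, and Peters (2022) asked about its parameterized complexity.

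Faliszewski et al. (2026) recently gave an $O^*(\max(2,\sigma)^d)$ algorithm for every domain described by finitely many forbidden partial subelections, each with at most $\sigma$ comparisons. The resulting base is $6$ for GS and single-peaked elections, $8$ for GS/cat, and $9$ for single-crossing elections. For GS/bal they obtained $O^*(2^{O(d^2)})$. To our knowledge, these are the best bounds so far.

They left open whether the GS problem is NP-hard, and whether the GS, GS/bal, and single-crossing problems are hard for a constant number of voters. They also raised the possibility that their GS/cat algorithm is FPT for the average number $d/n$ of swaps per voter. This parameter matters because, when votes are noisy, $d$ grows with the electorate and $d/n$ does not.

| Domain | Previous time | New time | Impossible under ETH | Newly NP-complete for |
|---|---|---|---|---|
| GS | $6^d$ | $e^{\pi\sqrt{2d/n}}$ | $2^{o(\sqrt d)}$ | $n=4$ |
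| GS/cat | $8^d$ | $e^{\pi\sqrt{2d/n}}$ | $2^{o(\sqrt d)}$ | |
| GS/bal | $2^{O(d^2)}$ | $e^{\pi\sqrt{2d/n}}$ | $2^{o(\sqrt{d/n})}$ | $n=40$ |
| Separation | $5^d$ | $e^{\pi\sqrt{2d/n}}$ | | |
| $k$-Stratification | $3^d$ | $e^{\pi\sqrt{2d/n}}$ | | |
| Antagonism | $3.06^d$ | $2^{O(\sqrt d)}$ | | |
| Single-Peaked | $6^d$ | $4.83^d$ | $2^{o(d/\log d)}$ | |
| Single-Crossing | $9^d$ | $6^d$ | $2^{o(d)}$ | $n=3$; also for $d<n$ |

*Table 1: Summary of results, omitting polynomial factors. The previous times are from Faliszewski et al. (2026).*

**Contributions.** Our results are as follows (see Table 1).

1. Our main result, Theorem 4.1, is an $O^*(e^{\pi\sqrt{2d/n}})$ algorithm for a class of tree-defined domains that includes GS, GS/cat, and GS/bal. It runs in polynomial time for $d=O(n\log^2(mn))$, whereas the earlier bounds require $d=O(\log(mn))$ or less.
2. Under the Exponential Time Hypothesis (ETH), this exponent is optimal up to a constant factor for all three domains.
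3. We refine the general branching theorem, which lowers the bases for single-peaked and single-crossing elections. Under standard assumptions, the general theorem can be made neither subexponential in $d$ nor FPT for $d/n$.

Our reductions also settle all the hardness questions above.

The main algorithm uses the recurrence of Faliszewski et al., who also read possible splits off a single vote. We choose this vote by averaging. We count the splits by integer partitions, as Fomin and Pilipczuk (2013) count cuts in tournaments. For the identity domain, that is, for Kemeny aggregation, an $O^*(2^{O(\sqrt{d/n})})$ bound is due to Karpinski and Schudy (2010).

Proofs of results marked $\star$ are in the appendix.

## 2 Preliminaries

We write $[k]=\{1,\dots,k\}$, and $O^*$ hides factors polynomial in the input size. For an ordered set $S$, the list $\overrightarrow S$ follows its order and $\overleftarrow S$ is the reverse.

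**Candidates, Votes, and Elections.** An election $E=(C,V)$ has $m$ candidates and $n$ voters. Each voter $v$ has a vote $\succ_v$, which is a linear order on $C$. The swap distance $\operatorname{dist}(u,v)$ is the number of pairs that votes $u$ and $v$ order differently.

**Preference Domains.** A domain is a set of votes. We use ordered rooted trees whose leaves are the candidates. An internal node is a Q-node with two children, an F-node with two children, or a P-node whose children are all leaves. A vote belongs to the domain $\mathcal D(T)$ if the leaves below each node are consecutive in it and, at each F-node, the left subtree precedes the right one.

A *size-defined family* is specified by sets $\Sigma_{\mathrm Q},\Sigma_{\mathrm F}\subseteq[m]^2$ and $\Sigma_{\mathrm P}\subseteq[m]$, with $\Sigma_{\mathrm Q}$ symmetric. A tree is *admissible* if the pair of subtree sizes (numbers of leaves) at every node of type $\tau\in\{\mathrm Q,\mathrm F\}$ lies in $\Sigma_\tau$, and the number of children of every P-node lies in $\Sigma_{\mathrm P}$. The family consists of the domains of admissible trees. In the following examples, unmentioned sets are empty.

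- **GS:** $\Sigma_{\mathrm Q}=[m]^2$.
- **GS/cat:** $\Sigma_{\mathrm Q}$ consists of the pairs with an entry $1$.
- **GS/bal:** $\Sigma_{\mathrm Q}$ consists of the pairs with equal entries.
- **Identity:** $\Sigma_{\mathrm F}=[m]^2$.
- **Separation:** $\Sigma_{\mathrm Q}=\{(m/2,m/2)\}$ and $\Sigma_{\mathrm P}=\{m/2\}$.
- **$k$-Stratification:** $\Sigma_{\mathrm F}=\{(m/k,jm/k):j\in[k-1]\}$ and $\Sigma_{\mathrm P}=\{m/k\}$.

An *antagonism* domain consists of a vote and its reverse. For a family $\mathcal X$, an $\mathcal X$ election has all its votes in one domain of $\mathcal X$.

An election is *single-peaked* if there is an order of $C$, the axis, in which every prefix of every vote is an interval. It is *single-crossing* if the voters can be ordered so that, for all $a,b\in C$, those preferring $a$ to $b$ form a prefix or a suffix.

**Election Distance From a Domain.** An $\mathcal X$ *repair* of $E$ is an $\mathcal X$ election with the same candidates and voters. A *comparison* is a voter together with a pair of candidates. It is *inverted* if the repair changes this voter's order of the pair. The *cost* of the repair is the number of inverted comparisons.

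> **Nearly $\mathcal X$ Election**
> **Given:** An election $E$ and an integer $d\ge0$.
> **Question:** Does $E$ have an $\mathcal X$ repair of cost at most $d$?

If a voter inverts $\{a,b\}$ and originally ranks $c$ between them, then this voter also inverts $\{a,c\}$ or $\{b,c\}$. Hence, in a repair of cost at most $d$, two candidates separated in a vote by at least $d$ others keep their order in that vote.

ETH implies that 3-SAT with $c$ clauses has no $2^{o(c)}$-time algorithm (Impagliazzo, Paturi, and Zane 2001). By the standard linear-size reduction, the same holds for the NP-complete problem Not-All-Equal 3-SAT.

## 3 Hardness of Finding Distances to Domains

All our problems are in NP, since a repair together with its tree, axis, or voter order is a certificate. Several reductions below use the classical device of two votes that cancel on all but selected pairs (McGarvey 1953; Dwork et al. 2001).

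**Intractability for GS.** The difficulty here is that the tree may have any shape. We force a long path in the tree and arrange that each group of candidates has exactly two cheap places along it. Choosing between these places encodes a cut problem.

**Theorem 3.1** ($\star$)**.** *Nearly GS Election is NP-complete, even for 4 voters. Under ETH, this case has no $O^*(2^{o(\sqrt d)})$ algorithm.*

**GS/cat and GS/bal.** For GS/cat, the same lower bound follows from known reductions. Under ETH, Feedback Arc Set with $N$ vertices and $M$ arcs has no $2^{o(N+M)}$ algorithm, by the linear-size reduction from Vertex Cover (see Cygan et al. 2015, Chapter 14). It reduces to four-voter Kemeny aggregation with $N+M$ candidates, and hence with $d=O((N+M)^2)$ (Dwork et al. 2001; Biedl, Brandenburg, and Deng 2009). Faliszewski et al. reduce Kemeny aggregation to Nearly GS/cat Election without changing $n$ or $d$.

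For GS/bal we need a new construction.

**Theorem 3.2** ($\star$)**.** *Nearly GS/bal Election is NP-complete, even for 40 voters. Under ETH, with $n$ unrestricted, it has no $O^*(2^{o(\sqrt{d/n})})$ algorithm.*

**Single-Crossing and Single-Peaked Domains.** Both domains have finitely many forbidden subelections. The next three results therefore limit how far the general theorem of Faliszewski et al. can be improved.

**Theorem 3.3** ($\star$)**.** *Nearly Single-Crossing Election is NP-complete, even for 3 voters. Under ETH, this case has no $O^*(2^{o(d)})$ algorithm.*

The number of voters is optimal, since every two-voter election is single-crossing.

**Theorem 3.4** ($\star$)**.** *Under ETH, Nearly Single-Peaked Election has no $O^*(2^{o(d/\log d)})$ algorithm, even for 12 voters.*

**Proposition 3.5** ($\star$)**.** *Nearly Single-Crossing Election is NP-complete on instances with $d<n$.*

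## 4 Algorithmic Results

### 4.1 Parameter: Average Distance to a Domain

If a repair costs at most $d$, then some voter makes at most $d/n$ swaps. Every subtree of the sought tree is then almost an interval of this voter's input vote, and there are few such sets.

**Theorem 4.1.** *For every size-defined family $\mathcal X$, given by its three sets, Nearly $\mathcal X$ Election can be solved in time*
$$O\big(e^{\pi\sqrt{2d/n}}\cdot m^4n^2\big).$$
*In particular, this holds for GS, GS/cat, GS/bal, Separation, and $k$-Stratification.*

Let $L,R\subseteq C$ be disjoint and nonempty. We call $(L,R)$ *$\kappa$-close* to a vote $v$ if there is an ordered partition $(A,L,R,B)$ of $C$ such that $v$ ranks at most $\kappa$ pairs from different parts against the order of the parts. The sets $A$ and $B$ may be empty.

**Lemma 4.2.** *At most $m^3e^{\pi\sqrt{2\kappa}}$ pairs are $\kappa$-close to a given vote. They can be listed in $O(m^4e^{\pi\sqrt{2\kappa}})$ time.*

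*Proof.* Fix $|A|$, $|L|$, and $|R|$, in at most $m^3$ ways. For the $i$-th member of $A$ in $v$, let $\lambda_i$ count the candidates outside $A$ that precede it. This member is in position $i+\lambda_i$. The sequence $(\lambda_i)$ is nondecreasing, so the integer partition formed by its nonzero entries determines $A$.

Delete $A$ and encode $L$ in the same way. Then delete $L$ and encode $R$. The three integer partitions determine $(A,L,R,B)$, and their total sum is the number of wrongly ordered pairs.

For every $s>0$, the number of triples of integer partitions with total sum at most $\kappa$ is at most
$$e^{s\kappa}\prod_{i\ge1}(1-e^{-si})^{-3}
=\exp\Big(s\kappa+3\sum_{j\ge1}\frac1{j(e^{sj}-1)}\Big)
\le\exp\Big(s\kappa+\frac{\pi^2}{2s}\Big).$$
For $\kappa>0$, the choice $s=\pi/\sqrt{2\kappa}$ gives $e^{\pi\sqrt{2\kappa}}$. For $\kappa=0$ there is one triple.

We generate the triples with at most $m$ entries by appending one entry at a time. Each triple is decoded, or found not to fit the sizes, in $O(m)$ time. ∎

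*Proof of Theorem 4.1.* Let $x_v(L,R)=|\{(a,b)\in L\times R:b\succ_v a\}|$, and put
$$c_{\mathrm F}(L,R)=\sum_{v\in V}x_v(L,R),\qquad
c_{\mathrm Q}(L,R)=\sum_{v\in V}\min\{x_v(L,R),x_v(R,L)\}.$$
Both values can be computed in $O(mn)$ time.

Consider a fixed tree $T$. The order of two candidates is decided at their lowest common ancestor. Each voter decides independently at different nodes, and can follow the input vote at P-nodes. So the cheapest repair into $\mathcal D(T)$ costs
$$\sum c_\tau(L,R),\tag{1}$$
where the sum runs over the Q- and F-nodes, $\tau$ is the node's type, and $L,R$ are the leaf sets of its children.

Let $\kappa=\lfloor d/n\rfloor$, and let $\mathcal S$ consist of the pairs that are $\kappa$-close to at least one input vote. Put $f(X)=0$ if $|X|=1$ or $|X|\in\Sigma_{\mathrm P}$. For other $X\subseteq C$, put
$$f(X)=\min\big\{c_\tau(L,R)+f(L)+f(R)\big\}.$$
The minimum is over $(L,R)\in\mathcal S$ and $\tau\in\{\mathrm Q,\mathrm F\}$ with $L\cup R=X$ and $(|L|,|R|)\in\Sigma_\tau$. An empty minimum is $\infty$. We accept if $f(C)\le d$.

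*Running time.* We process $\mathcal S$ in order of increasing $|L\cup R|$. We store the finite values found in a trie indexed by characteristic vectors. Each pair takes $O(mn)$ time, and $|\mathcal S|\le nm^3e^{\pi\sqrt{2\kappa}}$ by Lemma 4.2.

*Correctness.* By induction, every finite $f(X)$ is the cost (1) of an admissible tree on $X$. So we accept only yes-instances.

Conversely, suppose that a repair of cost at most $d$ uses an admissible tree $T$. Some vote $v$ is replaced by a vote $u\in\mathcal D(T)$ with $\operatorname{dist}(u,v)\le\kappa$. Order the children of every Q-node as in $u$. This changes neither the domain nor admissibility.

At every Q- or F-node, $u$ now has the form $A,L,R,B$. Every pair that $v$ ranks against this partition is a pair on which $v$ and $u$ differ, so $(L,R)\in\mathcal S$. By induction from the leaves, $f(C)$ is at most the sum (1) for $T$, which is at most $d$. ∎

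### 4.2 Parameter: Distance to a Domain

Antagonism is not covered by Theorem 4.1, but it reduces to Identity after a few guesses.

**Corollary 4.3.** *Nearly Antagonism Election can be solved in $O^*(2^{O(\sqrt d)})$ time.*

*Proof.* If $m\le d^{1/3}+1$, try all $m!$ votes. Otherwise, let $M=\binom m2$ and $\kappa=\lfloor d/n\rfloor$. Suppose that a repair of cost at most $d$ uses a vote $u$ and its reverse. It suffices to learn which of the two is closer to each voter. We can then reverse the appropriate votes and apply Theorem 4.1 for Identity.

If $\kappa>M/8$, then $n<8d/M$ and we guess for every voter. Otherwise, guess a vote $v_0$ within distance $\kappa$ of the domain, say of $u$. The triangle inequality decides every voter $v$ with $|\operatorname{dist}(v,v_0)-M/2|>\kappa$. Each other voter costs at least $M/2-2\kappa\ge M/4$, so at most $4d/M$ voters remain to be guessed.

In both cases there are at most $n\,2^{8d/M}=n\,2^{O(d^{1/3})}$ guesses. ∎

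Finally, we refine the branching algorithm of Faliszewski et al. Call a comparison *adjacent* if its two candidates are consecutive in the voter's vote.

**Theorem 4.4.** *Let $\mathcal X$ be a class of elections, and let $\alpha\le\sigma$ be constants. Suppose that in polynomial time we can either confirm that an election is in $\mathcal X$, or find at most $\sigma$ comparisons, at most $\alpha$ of them adjacent, such that every $\mathcal X$ repair inverts one of them. Then Nearly $\mathcal X$ Election can be solved in $O^*(x^d)$ time for every $x\ge2$ with $x^2\ge\alpha x+2(\sigma-\alpha)$.*

A finite family of forbidden partial subelections supplies such comparisons, and $\alpha=\sigma$ recovers the earlier bound.

*Proof.* If the current election is in $\mathcal X$, accept. Otherwise, guess which of the comparisons is inverted by a sought repair. Say it is $a\succ_v b$, with $b$ placed $\ell\le d$ positions after $a$.

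Guess the set $U$ of candidates in the segment from $a$ to $b$ that the repaired vote ranks above $a$. As $b\in U$ and $a\notin U$, there are $2^{\ell-1}$ choices. Move $U$ to the front of the segment, keeping all other orders. Subtract the number of swaps from the budget, and recurse unless the budget is negative.

Under correct guesses, the sought repair also inverts every swapped pair. There are at least $\ell$ swaps, since $a$ passes all of $U$ and $b$ passes all members of the segment outside $U$.

Finally, $2^{\ell-1}x^{-\ell}$ equals $1/x$ for $\ell=1$ and is at most $2/x^2\le1/x$ otherwise. Its sum over the comparisons is therefore at most $\alpha/x+2(\sigma-\alpha)/x^2\le1$. By induction, the search tree has at most $x^d$ leaves. ∎

**Corollary 4.5.** *Nearly Single-Peaked Election can be solved in $O^*(4.83^d)$ time, and Nearly Single-Crossing Election in $O^*(6^d)$ time.*

*Proof.* By Ballester and Haeringer (2011), an election fails to be single-peaked exactly if it contains one of the following:

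- three candidates, each ranked below the other two by some voter;
- two voters, one with $a\succ b\succ c$ and one with $c\succ b\succ a$, who both rank a fourth candidate $e$ above $b$.

Each configuration consists of six comparisons. For each voter involved, two of them place different candidates above the same candidate, so they are not both adjacent. We may thus take $\sigma=6$, $\alpha=4$, and $x=2+2\sqrt2<4.83$.

For single-crossing elections, guess the first voter $v$ in the voter order of the repair. Let $D_w$ be the set of pairs on which $w$ disagrees with $v$. An election is single-crossing with $v$ first exactly if the sets $D_w$ are nested (cf. Jaeckle, Peters, and Elkind 2018). If $p\in D_w\setminus D_{w'}$ and $q\in D_{w'}\setminus D_w$, then one of $v,w,w'$ must invert $p$ or $q$. So $\sigma=\alpha=6$ works. ∎

## 5 Conclusions

Under ETH, the optimal dependence on the average distance is $2^{\Theta(\sqrt{d/n})}$ for all three group-separable domains. For single-crossing elections, the optimal dependence on the total distance is $2^{\Theta(d)}$. For single-peaked elections, a logarithmic gap in the exponent remains. We also leave open the GS problem with two or three voters. Kemeny aggregation was recently shown to be NP-hard for three (Peters 2026; Madarasi 2026).

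## A Additional Material for Section 3

### A.1 Source Problems

We first record a standard construction in the form that we need.

**Lemma A.1.** *From a Not-All-Equal 3-SAT formula with $c$ clauses, we can construct in polynomial time a cubic graph $G$ on $N=30c$ vertices, together with a proper 3-coloring, such that the following are equivalent for $t=2c$:*

- *(i) the formula has a not-all-equal assignment;*
- *(ii) some 2-coloring of $G$ has at most $t$ monochromatic edges;*
- *(iii) deleting at most $t$ vertices makes $G$ bipartite.*

*Proof.* For a variable with $o\ge1$ occurrences, take a cycle of length $4o$, labeled alternately by its two literals. For each clause, take a triangle, and join each corner to a private cycle vertex labeled by the corresponding literal. Take two copies of this graph and join the two copies of each degree-two vertex.

The result is cubic, and its only triangles are the $t$ disjoint clause triangles. Brooks' theorem gives a 3-coloring in polynomial time (Lovász 1975).

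Given (i), color cycle vertices by their truth values and each corner oppositely to its cycle neighbor. Use complementary colors in the second copy. The only monochromatic edges are one in each triangle, which gives (ii). Deleting one endpoint of every monochromatic edge shows that (ii) implies (iii).

Given (iii), exactly one vertex of each triangle is deleted, and no other vertex. A bipartition of the rest defines a truth assignment on the cycles of the first copy. The two surviving corners of each triangle have different colors, so their literals have different values. This gives (i). ∎

A *two-track instance* consists of disjoint ordered sets $X$ and $Y$, and *links* between them, each labeled $=$ or $\ne$. An assignment $X\cup Y\to\{0,1\}$ satisfies a link if the values of its ends obey the label. The links are partitioned into $r$ *monotone matchings*: two links of one matching have their ends in the same order in $X$ as in $Y$. For each matching, $X$ and $Y$ can therefore be merged into one list in which the ends of each of its links are adjacent, in whichever order we choose.

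Part (b) below is a form of the logarithmic subdivisions of Dujmović and Wood (2005).

**Lemma A.2.** *From $(G,t)$ we can construct in polynomial time a two-track instance that has an assignment violating at most $t$ links exactly if (ii) holds. We can ensure either (a) $r=3N$ and $|X|+|Y|=O(N)$, or (b) $r=5$ and $|X|+|Y|=\Theta(N\log N)$.*

*Proof.* For (a), let $X$ be the vertices and $Y$ the edges of $G$. Link each edge to one endpoint by $=$ and to the other by $\ne$. Both links can be satisfied if the endpoints differ, and exactly one is violated otherwise. Each link forms its own matching.

For (b), replace each of these links by a path with one link of the original label and the others labeled $=$. This preserves the minimum number of violations. Number the edges of $G$ with $h=O(\log N)$ bits, and route the paths through the following ordered layers.

- Layer $0$ lists the vertices.
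- Layer $1$ has one element per path, sorted by vertex.
- For $j\in[h]$, layer $j+1$ is a copy of layer $j$, stably sorted by the $j$-th least significant bit of the edge number.
- Layer $h+2$ lists the edges by number. Note that layer $h+1$ is sorted by edge number.

The links between layers $0$ and $1$ split into three monotone matchings, and those between any later consecutive layers into two. Concatenate the even layers to form $X$ and the odd layers to form $Y$. Then three monotone matchings cover all layer pairs $(2j,2j+1)$, and two cover all layer pairs $(2j+1,2j+2)$. ∎

Throughout the appendix, $G$, $N$, and $t$ are as in Lemma A.1. Deciding (ii) is NP-hard and, under ETH, impossible in $2^{o(N)}$ time.

### A.2 Proof of Theorem 3.1

*The Input.* Order the vertices of $G$. Replace every edge $\{u,w\}$ with $u<w$ by two parallel arcs $(u,w)$, an arc from a new node to $u$, and an arc from $w$ to a new node. The resulting digraph is acyclic and has maximum degree $9$. Number its $p=4N$ nodes topologically, and its $\mu=6N$ arcs arbitrarily.

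Let $\operatorname{out}(R)$ count the arcs leaving a node set $R$. With its two new nodes placed optimally, an edge of $G$ contributes $2$ if $R$ separates its endpoints and $1$ otherwise. So (ii) holds exactly if $\max_R\operatorname{out}(R)\ge\theta$, where $\theta=3N-t$.

*The Construction.* Let $W=108$ and $q=3pW$. The budget $d$ is defined below. There are three kinds of candidates.

- Each arc $e=(u,w)$ gives a candidate $a_e$ in *block* $X_u$ and a candidate $b_e$ in block $X_w$. Each block is ordered by arc number, and $X$ is the union of the blocks.
- There are *markers* $f_1,\dots,f_q$, divided into consecutive lists $F_1,\dots,F_{3p}$ of length $W$. Voter 2 *owns* the markers in $F_{p+1},\dots,F_{2p}$, and voter 1 owns the others.
- There is a candidate $z$, and there are fixed lists $K_0,\dots,K_q$ of $2d+1$ dummies each.

Vote $i$ is
$$\mathrm{front}_i,\ K_0,\ z,\ K_q,f_q,\ K_{q-1},f_{q-1},\ \dots,\ K_1,f_1,$$
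where the markers owned by $i$ are omitted from the part after $z$. The fronts are
$$\begin{aligned}
\mathrm{front}_1&:\ F_1,F_{2p+1},\overrightarrow{X_1},\ F_2,F_{2p+2},\overrightarrow{X_2},\ \dots,\ F_p,F_{3p},\overrightarrow{X_p};\\
\mathrm{front}_2&:\ \overleftarrow{X_p},F_{2p},\ \overleftarrow{X_{p-1}},F_{2p-1},\ \dots,\ \overleftarrow{X_1},F_{p+1};\\
\mathrm{front}_3&:\ b_1,a_1,\ b_2,a_2,\ \dots,\ b_\mu,a_\mu;\\
\mathrm{front}_4&:\ b_\mu,a_\mu,\ \dots,\ b_2,a_2,\ b_1,a_1.
\end{aligned}$$
Let $\Phi$ count the pairs $j<j'$ such that $f_j$ and $f_{j'}$ have the same owner and this owner prefers $f_{j'}$. Let $\Pi$ count the pairs in $X$ that lie in different blocks. Set
$$d=\Phi+2\mu pW+2\Pi+\mu-2\theta=O(N^2).$$
It suffices to show that this is a yes-instance exactly if (ii) holds.

*Two Cost Calculations.* We say that $x\in X_u$ is in *slot* $\tau\in\{0,\dots,q\}$ of a repair if the owner of $f_j$ ranks $f_j$ above $x$ exactly for $j\le\tau$. Let $g_u(\tau)$ be the resulting number of inversions between $x$ and markers in their owners' votes.

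In the input, the owner of $F_j$ ranks it above $x$ exactly if $j\le u$ or $p+u<j\le2p+u$. So the successive slopes of $g_u$ are $-1,+1,-1,+1$, with breakpoints $uW$, $(p+u)W$, and $(2p+u)W$. Moreover, $g_u(uW)=pW$. Call $uW$ the *left home* and $(2p+u)W$ the *right home* of $X_u$. Then
$$g_u(\tau)=pW+(\text{distance from }\tau\text{ to the nearest home of }X_u).\tag{2}$$

Next, let $\rho$ give each $x\in X$ one of its two homes. Let $c(\rho)$ be the sum, over pairs with $\rho(x)<\rho(y)$, of the number of input votes with $y\succ x$. Exactly three voters prefer $b_e$ to $a_e$, and every other pair in $X$ is tied two to two. If $l_u$ members of $X_u$ go left and $r_u$ go right, then
$$c(\rho)=2\Pi+\mu+2\sum_u l_ur_u-2\,|\{e:a_e\text{ goes right and }b_e\text{ goes left}\}|.$$
If $l_u,r_u>0$, then sending all of $X_u$ right saves $2l_ur_u$ and loses at most $2l_u$. So the minimum is attained without splitting any block, and
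$$\min_\rho c(\rho)=2\Pi+\mu-2\max_R\operatorname{out}(R).\tag{3}$$

*Direction "⇒".* Suppose that (ii) holds, and take a minimizer $\rho$ that splits no block. In the list $f_1,\dots,f_q$, insert each block directly after the marker whose index is its chosen home. Sort every front according to this list, keeping its order within each block. By (2) and (3), this costs $\Phi+2\mu pW+c(\rho)\le d$.

To see that the result is GS, remove the items of the list in order, removing $K_j$ directly after $f_j$. When its turn comes:

- a block is at the top of every vote;
- a marker is at the top of its owner's vote and at the bottom of the others;
- the list $K_j$ is at the bottom of every vote.

So a Q-node can separate each removed set from the remainder. On each removed set, and on the final set $K_0\cup\{z\}$, any two votes are equal or opposite. Any binary Q-tree with that leaf order serves for such a set.

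*Direction "⇐".* Take a GS repair of cost at most $d$, with tree $T$. The *level* of a candidate other than $z$ is the depth of its lowest common ancestor with $z$. Since subtrees are consecutive in every repaired vote, the following hold in each of these votes.

- (a) Candidates of equal level are on the same side of $z$.
- (b) Of two candidates with different levels on the same side of $z$, the one of smaller level is farther from $z$.

Let $k_j$ be the middle dummy of $K_j$, for $j\in[q]$. The dummies ensure that every front stays above $z$, that each $k_j$ stays below $z$ in all votes, and that vote 3 retains
$$z\succ k_q\succ f_q\succ\dots\succ k_1\succ f_1.$$
By (b), levels are nondecreasing along $f_1,k_1,\dots,f_q,k_q$. By (a) they are strictly increasing, because each marker is above $z$ in its owner's vote. Also by (a), applied to vote 3, no member of $X$ has the level of a marker.

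Let $\tau(x)$ count the markers of smaller level than $x\in X$. Applying (b) above $z$ gives three facts.

- Each owner lists its markers by increasing index, which costs $\Phi$.
- Each $x\in X$ is in slot $\tau(x)$.
- If $\tau(x)<\tau(y)$, then all repaired votes have $x\succ y$.

Let $\rho(x)$ be a home of $x$ nearest to $\tau(x)$, and let $\delta(x)=|\tau(x)-\rho(x)|$. By (2), there are at least $2\mu pW+\sum_x\delta(x)$ inversions between $X$ and the markers.

Call a pair *disturbed* if $\rho(x)<\rho(y)$ but $\tau(x)\ge\tau(y)$. In that case $\rho(y)-\rho(x)\le\delta(x)+\delta(y)$. Charge the pair to a member with the larger value of $\delta$.

Homes are distinct multiples of $W$, each used by at most nine candidates. Hence at most $9\cdot4\delta(x)/W=\delta(x)/3$ candidates $y$ satisfy $0<|\rho(y)-\rho(x)|\le2\delta(x)$. This bounds the number of pairs charged to $x$.

Every pair contributes at most $3$ to $c(\rho)$, and an undisturbed pair incurs at least its contribution. So there are at least $c(\rho)-\sum_x\delta(x)$ inversions within $X$. Altogether, $d\ge\Phi+2\mu pW+c(\rho)$. By (3), $\max_R\operatorname{out}(R)\ge\theta$. ∎

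### A.3 Proof of Theorem 3.2

*The Input.* Take either instance from Lemma A.2. Let $s$ be the least power of two with $s\ge\max(|X|,|Y|)$, and note that $t\le s$. Add unlinked elements until $|X|=|Y|=2s$. By changing only these elements, any assignment can be made *balanced*, meaning that it has $s$ zeros on each track.

*The Construction.* The *light* candidates are the elements of $X\cup Y$. The *heavy* candidates form four ordered sets $H_1,\dots,H_4$, each of size $B=(2^{24}-1)s$. Thus $m=2^{26}s$. The *track* of $H_1$ and $H_3$ is $X$, and that of $H_2$ and $H_4$ is $Y$.

For each of the $r$ matchings, let $w$ be a merge of $X$ and $Y$ in which each link of the matching appears consecutively. For ends $x\in X$ and $y\in Y$, use the order $x,y$ for label $=$ and $y,x$ for label $\ne$. Let $w'$ be the reverse of $w$, except that these linked pairs keep their order. Add the following eight votes:
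$$\begin{array}{ll}
w,H_1,H_2,H_3,H_4;&H_1,H_2,H_3,H_4,w';\\
w,H_3,H_4,H_1,H_2;&H_3,H_4,H_1,H_2,w';\\
\overrightarrow Y,H_2,H_1,\overrightarrow X,H_3,H_4;\qquad&H_2,H_1,\overleftarrow X,H_3,H_4,\overleftarrow Y;\\
\overrightarrow X,H_1,H_2,\overrightarrow Y,H_4,H_3;&H_1,H_2,\overleftarrow Y,H_4,H_3,\overleftarrow X.
\end{array}$$
Each $H_i$ is listed forward if its track precedes it in the vote, and backward otherwise. If $e$ is the number of links labeled $=$, set
$$d=r(36sB+24s^2)-2e+2t\le64rsB.$$
There are $n=8r$ voters. Version (b) of Lemma A.2 gives $n=40$, and version (a) gives $d/n=O(N^2)$. It remains to prove equivalence.

*Costs of Partitions.* The *scheme* of a vote is the order of the indices of its heavy sets. For a partition $\mathcal C=(C_1,\dots,C_4)$ of the candidates, let $\operatorname{cost}(\mathcal C)$ count, over all votes, the pairs from different parts that are ranked against the vote's scheme.

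The *correct* part for $H_i$ is $C_i$. The correct parts for $X$ are $C_1,C_3$, and those for $Y$ are $C_2,C_4$. A partition is *proper* if all parts have size $B+s$ and every candidate is in a correct part. Proper partitions correspond to balanced assignments, with value $0$ on $C_1\cup C_2$.

Let $\psi(c,i)$ be the cost of the pairs formed by $c$ and heavy candidates, when $c\in C_i$ and all other heavy candidates are placed correctly.

- Let $c$ be light. Three rows of the display contribute $3B$ each. The remaining row contributes $0$ for a correct part and $2B$ otherwise. So $\psi(c,i)$ is $9rB$ or $11rB$, respectively.
- Let $c\in H_j$. Then $\psi(c,j)=0$. For $i\ne j$ we have $\psi(c,i)\ge2r(B-1)\ge rB$, since each of the first two rows lists $H_j$ in both directions.

Thus $\psi(c,\cdot)$ is constant on the correct parts, and at least $rB$ larger on the others.

Now let $\mathcal C$ be proper. Pairs containing a heavy candidate cost $36rsB$. There are $6s^2$ light pairs in different parts. Each costs $1$ per row, except for the pairs linked by the current matching in its first two rows.

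For such a link, the first scheme puts $y$ before $x$ exactly if $x\in C_3$ and $y\in C_2$. The second does so exactly if $x\in C_1$ and $y\in C_4$. In these two rows, a satisfied link therefore costs $0$ for label $=$ and $2$ for label $\ne$, and a violated link costs $2$ more. Hence
$$\operatorname{cost}(\mathcal C)=r(36sB+24s^2)-2e+2\cdot(\text{number of violated links}).\tag{4}$$

*Direction "⇒".* Take the proper partition of a balanced assignment with at most $t$ violations. Sort each vote by parts according to its scheme, keeping the order within each part. By (4), this costs at most $d$.

All four schemes are allowed by the Q-tree $((C_1,C_2),(C_3,C_4))$. Let $S_i=C_i\setminus H_i$, and give $C_i$ the perfect binary Q-tree with leaf order $\overrightarrow{S_i},\overrightarrow{H_i}$. Since $s$ is a power of two, $S_i$ forms a subtree. Every vote on $C_i$ arises from this leaf order by possibly reversing $S_i$ and possibly reversing the whole. So the repair is GS/bal.

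*Direction "⇐".* Take a GS/bal repair of cost at most $d$, and let $\mathcal C$ consist of the leaf sets of its four depth-two nodes. One of the $r$ votes of the form $w,H_1,H_2,H_3,H_4$ has at most $64sB$ inversions. Number the parts in the order in which its repaired version lists them.

Call a candidate *exceptional* if it is light, or heavy and incorrectly placed. We first bound the number of these. For $j\in[3]$, let $a_j$ count the members of $H_1\cup\dots\cup H_j$ outside $C_1\cup\dots\cup C_j$. Let $b_j$ count the members of the other heavy sets inside $C_1\cup\dots\cup C_j$.

The chosen vote gives $a_jb_j\le64sB$, and the part sizes give $|a_j-b_j|\le3s$. So $a_j+b_j\le16\sqrt{sB}+3s$. Every incorrectly placed heavy candidate is counted for some $j$. The number of exceptional candidates is therefore at most
$$48\sqrt{sB}+13s\le61\sqrt{sB}\le\varepsilon B,\qquad\text{where }\varepsilon=1/65.$$

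Next, we show that $\operatorname{cost}(\mathcal C)\le d$. A vote whose repair follows its scheme has at least as many inversions as it contributes to $\operatorname{cost}(\mathcal C)$. Any other vote has at least $(1-\varepsilon)^2B^2$ inversions. Its contribution is smaller, being at most $\varepsilon Bm\le8\varepsilon B^2$, because only pairs with an exceptional member contribute.

Finally, we make $\mathcal C$ proper. Fix any proper partition $\mathcal C^*$. For every candidate in $C_i\cap C^*_{i'}$ with $i\ne i'$, draw an arc $i\to i'$. In-degrees equal out-degrees, so the arc of any incorrectly placed candidate lies on a cycle of length at most four. Move the candidates of this cycle one at a time. Each goes to a correct part, so the number of exceptional candidates never grows.

When $c$ is in part $i$, the cost of the pairs containing $c$ differs from $\psi(c,i)$ by at most $8r\varepsilon B$. The whole cycle thus changes the cost by at most
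$$-rB+4\cdot16r\varepsilon B<0,$$
and it restores the part sizes. Repeating this yields a proper partition of cost at most $d$. By (4), its assignment violates at most $t$ links. ∎

### A.4 Proof of Theorem 3.3

Three votes are single-crossing exactly if one of them, the middle one, never disagrees with both others on the same pair.

*The Input.* Let $G$ have vertex set $[N]$ and proper coloring $\chi:[N]\to[3]$. Set $d=3N+t$. Suppose that each edge is assigned to one of its endpoints, and that $u$ receives $s_u$ edges. Let $\phi(0),\dots,\phi(3)$ be $0,3,5,6$. Then
$$\sum_u\phi(s_u)=3N+|\{u:s_u\in\{1,2\}\}|.$$

We claim that this sum can be made at most $d$ exactly if (iii) holds. In one direction, the vertices with $s_u=0$ are independent, as are those with $s_u=3$. In the other, given disjoint independent sets $U_0$ and $U_3$, we can assign all edges at $U_3$ toward $U_3$ and all edges at $U_0$ away from $U_0$.

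*The Construction.* Every candidate receives a point $y\in\mathbb Z^3$ with $y_1+y_2+y_3=0$.

- Let $e=\{u,w\}$ be an edge, and let $k$ be the color missing from its endpoints. Two *twins* $a_e,b_e$ share the point with $y_{\chi(u)}=u$, $y_{\chi(w)}=w$, and $y_k=-u-w$. Two *fillers* $g_e,g'_e$ receive points with $y_k=-u-w$.
- There are $d+1$ pairs of *guards* whose points differ by $(1,1,-2)$, and $d+1$ further pairs whose points differ by $(-2,1,1)$.

Different edges have different twin points. Choose the remaining points greedily, so that only twins share a point.

For $k\in[3]$, let order $k$ sort the candidates by their $k$-th coordinate. Break ties so that the following *blocks* are consecutive:

- $a_e,a_{e'},a_{e''},b_e,b_{e'},b_{e''}$, for each vertex of color $k$ with edges $e,e',e''$;
- $a_e,g_e,g'_e,b_e$, for each edge $e$ that misses color $k$.

The three votes are order 1, the reverse of order 2, and order 3. Vote 2 can be the middle vote exactly if the three orders do not all agree on any pair. Since $d=O(N)$, it remains to prove equivalence.

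*Direction "⇒".* Take an edge assignment with $\sum_u\phi(s_u)\le d$. In the block of each vertex $u$, invert the twins of the edges assigned to $u$. For $s_u=1$, this takes three swaps. For $s_u\ge2$, use three swaps to reach $a_e,b_e,a_{e'},b_{e'},a_{e''},b_{e''}$, followed by $s_u$ more. The total cost is $\sum_u\phi(s_u)$.

The orders now disagree on every twin pair, and they are still sorted by coordinate. Of two distinct points with coordinate sum zero, each exceeds the other in some coordinate. So the orders disagree on all other pairs too, and the repair is single-crossing.

*Direction "⇐".* A repair of cost at most $d$ leaves some guard pair of each kind uninverted in all votes. Voter 1 is the sole dissenter on a pair of the first kind, and voter 3 on a pair of the second kind. Thus vote 2 is the middle vote, and every twin pair is inverted in some order.

Choose one such order for each edge. If it corresponds to the color of an endpoint, assign the edge to this endpoint.

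Suppose that $u$ receives $s_u$ edges. Its block contains at least $s_u$ twin inversions. Moreover, between the twins of any edge at $u$ lies a twin of each other edge at $u$. So every two edges at $u$, at least one of which is assigned to $u$, cause a further inversion between their twins. This gives at least $\phi(s_u)$ inversions in the block.

Each unassigned edge causes at least three inversions in its filler block. Assigning it to an arbitrary endpoint raises $\sum_u\phi(s_u)$ by at most three. We obtain a full assignment with $\sum_u\phi(s_u)\le d$. ∎

### A.5 Proof of Theorem 3.4

*The Construction.* Take the instance of Lemma A.2(b), with $\nu$ elements and $\Lambda$ links. Set
$$d=6\nu+\Lambda+t=\Theta(N\log N).$$
Each element $x\in X\cup Y$ gives two *twins* $x^0,x^1$. For $b\in\{0,1\}$, let $X^b$ arise from the list $X$ by replacing each $x$ with $x^b,x^{1-b}$. Define $Y^b$ likewise. Add a candidate $z$ and fixed lists $Z,K_X,K_Y$ of $d$ dummies each. The first two votes are
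$$z,Z,X^0,K_X,Y^0,K_Y\qquad\text{and}\qquad z,Z,Y^1,K_Y,X^1,K_X.$$

For each of the five matchings, take a merge $w$ of $X$ and $Y$ in which each of its links appears consecutively as $x,y$, with $x\in X$. For $b\in\{0,1\}$, add the vote $z,Z,w^b,K_X,K_Y$. Here $w^b$ replaces every unmatched element $x$ by $x^b,x^{1-b}$, and every matched pair by
$$x^b,\ y^c,\ x^{1-b},\ y^{1-c},$$
where $c=b$ for label $=$ and $c=1-b$ for label $\ne$. This gives 12 votes. Since $d/\log d=\Theta(N)$, it remains to prove equivalence.

*The Cost of an Assignment.* Fix an assignment $\beta$, and suppose that every vote must rank $x^{\beta(x)}$ above its twin, for every element $x$. Each twin pair must then be inverted in exactly six votes.

If either twin pair of a displayed quadruple is inverted, then at least one inversion between its two twin pairs is also needed. One suffices: swap the middle two candidates first, which makes both twin pairs adjacent. This extra inversion is needed in one vote for a satisfied link, and in two for a violated link. So the minimum cost of meeting the requirement is
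$$6\nu+\Lambda+(\text{number of links violated by }\beta).\tag{5}$$

*Direction "⇒".* Perform these swaps for an assignment with at most $t$ violations. Every vote now consists of $z,Z$ followed by a merge of two fixed lists. The first list contains the twins of $X$ and then $K_X$. The second contains the twins of $Y$ and then $K_Y$. All such votes are single-peaked on the axis formed by the reversed first list, then $z,Z$, and then the second list.

*Direction "⇐".* In a single-peaked repair of cost at most $d$, every voter ranks $z$ above all twins. Take two twin candidates, not necessarily of the same element, that lie on the same side of $z$ on the axis. Every voter must prefer the one nearer to $z$, as otherwise some prefix of the vote is not an interval.

Because of $K_X$ and $K_Y$, the first two voters still disagree on every pair formed by a twin of $X$ and a twin of $Y$. So all twins of $X$ lie on one side of $z$, and all twins of $Y$ on the other. In particular, all voters agree on every twin pair. This defines an assignment, which violates at most $t$ links by (5). ∎

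### A.6 Proof of Proposition 3.5

In Bipartite Chain Editing, we are given a bipartite graph with sides $I,J$ and an integer $d$. We ask whether at most $d$ additions or deletions of edges between $I$ and $J$ can make the neighborhoods $N(i)$, $i\in I$, nested. This problem is NP-complete (Drange et al. 2015).

Create candidates $a_j,b_j$ for each $j\in J$. For $S\subseteq J$, let vote $v_S$ list these pairs consecutively in a fixed order, with $b_j\succ a_j$ exactly for $j\in S$. The election has a vote $v_{N(i)}$ for each $i\in I$, and $d+1$ copies each of $v_\emptyset$ and $v_J$. The budget is $d$, so $d<n$.

Each edge edit corresponds to one swap, and votes $v_S$ with nested sets $S$ are single-crossing. So a solution to the editing problem gives a repair of cost at most $d$.

Conversely, a single-crossing repair of cost at most $d$ leaves a copy of $v_\emptyset$ and a copy of $v_J$ unchanged. Reversing the voter order if necessary, assume that the former precedes the latter. For every $j$, the voters with $b_j\succ a_j$ then form a suffix. So the sets $\{j:b_j\succ a_j\}$ of the repaired votes are nested. For the voters in $I$, these sets differ from the input neighborhoods in at most $d$ places in total. ∎
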